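# The Bulk Witten Index with Two Supercharges

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

> We evaluate the $D=3$ supersymmetric Yang-Mills integral, the matrix-integral form of the bulk term in the Witten index of $\mathcal N=2$ Yang-Mills quantum mechanics, for every compact semisimple gauge group. All smooth cutoffs give the same rational number, which is fixed by a finite recursion on the root system. For $SU(N)/Z_N$ the value is $\binom{N/2-1}{N-1}/N^2$. This is nonzero for every odd $N$, beginning with $-1/72$ for $N=3$, and disproves the conjecture of Krauth, Nicolai and Staudacher that the integral always vanishes. We also obtain closed formulae for all symplectic and orthogonal groups.

Supersymmetric Yang-Mills quantum mechanics describes D-particles at short distances, and its Witten index counts their threshold bound states. Because the spectrum is continuous, the index splits into a bulk term and a defect term. The bulk term reduces to a matrix integral, namely Yang-Mills theory brought down from $D=10,6,4$ or $3$ dimensions to a point. For $SU(2)$, Yi [1] found the values $5/4$, $1/4$, $1/4$ and $0$; see also [2,3].

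The first three numbers have since been generalized a great deal. Following conjectures in [4,5], Moore, Nekrasov and Shatashvili [6] derived $\sum_{d|N}d^{-2}$ for $SU(N)$ in $D=10$, and $1/N^2$ in $D=6,4$. Austing and Wheater [7] proved convergence in these three dimensions. Other gauge groups were treated in [8], and the role of nontrivial holonomies was explained in [9]. A recent preprint [10] proves that the $SU(N)$ theory with sixteen supercharges has exactly one threshold bound state.

The fourth number has not fared as well. For $D=3$ the Pfaffian changes sign, and the convergence theorem of [7] does not apply. When the group has odd dimension, the integrand is odd and the integral is zero. Krauth, Nicolai and Staudacher [5] conjectured that it vanishes for every $SU(N)$, while noting that this would be far from trivial for odd $N$. The case is also discussed in [6], and the recent account [11] still lists the vanishing as a conjecture. In this note we show that the integral exists as a cutoff limit for every group, and we compute it. For odd $N$ it is not zero.

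Our plan is to couple the integral to a sigma model on the flag manifold $G/T$. A large target breaks the gauge group to $T$, and the integral then vanishes. A small target leaves the original integral, together with corrections from the valleys that can be computed exactly. Several ingredients are borrowed. The supercharge is that of [6], and induction over centralizers appears in [7]. Inserting the Euler class of $G/T$ is Martin's abelianization [12]. The comparison of the two phases imitates vacuum counting in three-dimensional Chern-Simons theories [13,14]. No value of any Yang-Mills integral is assumed.

Let $G$ be compact, connected and semisimple, with an invariant inner product on its Lie algebra $\mathfrak g$. We write $T$ for a maximal torus, $r$ for the rank, $\Phi$ for the roots and $W$ for the Weyl group. An element $x\in\mathfrak t$ acts on the real plane of a positive root $\alpha$ as $\alpha(x)J$, where $J$ is a rotation by a right angle. The variables are $X_1,X_2,X_3\in\mathfrak g$ and two adjoint fermions $\psi,\eta$. With $\phi=X_1+iX_2$, $\bar\phi=X_1-iX_2$ and $A=X_3$, the supercharge is

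$$QA=\psi,\quad Q\psi=[\phi,A],\quad Q\bar\phi=2\eta,\quad Q\eta=\tfrac12[\phi,\bar\phi],\quad Q\phi=0. \tag{1}$$

It squares to the gauge transformation by $\phi$. The action is $Q$ applied to $\frac12\langle\psi,[\bar\phi,A]\rangle-\frac14\langle\eta,[\phi,\bar\phi]\rangle$, that is,

$$S=\frac12\sum_{i<j}\big|[X_i,X_j]\big|^2+\frac12\langle\eta,[\phi,\eta]\rangle-\frac12\langle\psi,[\bar\phi,\psi]\rangle+\langle\psi,[A,\eta]\rangle. \tag{2}$$

In an orthonormal basis we use the $Q$-invariant measure

$$[dX]=\prod_a\frac{d^3X^a\,d\eta^a d\psi^a}{2\pi},\qquad \int d\eta^a d\psi^a\;\psi^a\eta^a=1. \tag{3}$$

The quantity to be computed is

$$Z(G)=\lim_{R\to\infty}\frac{1}{{\rm vol}\,G}\int[dX]\;h(X/R)\,e^{-S}, \tag{4}$$

where $h$ is any Schwartz function with $h(0)=1$. For $G$ of adjoint type this is the normalization of the bulk term in [1], up to the convention for the phase of the fermion measure. If the integral without a cutoff converges absolutely, it equals (4).

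We first show that the limit exists. A *test function* $F$ will be gauge invariant, smooth in $X$, supported in a fixed ball, and polynomial in the fermions. Its norm $\|F\|$ is a $C^k$ norm, with $k$ large enough in terms of $G$. Constants implied by $O$ and $\lesssim$ depend neither on $F$ nor on the couplings. We fix $\delta=1/8$ and put

$$\langle F\rangle_t=\frac{|W|}{{\rm vol}(G/T)}\int[dX]\;F\,e^{-tS}. \tag{5}$$

A Levi subsystem $\Psi\subset\Phi$ is the intersection of $\Phi$ with a linear subspace; we include $\emptyset$ and $\Phi$. Let $\mathfrak z_\Psi\subset\mathfrak t$ be the common kernel of its roots, of dimension $d=r-{\rm rank}\,\Psi$. By $\int_{\mathfrak z}F$ we mean that all variables are restricted to $\mathfrak z$ and integrated with (3). For $\mathfrak z=0$ this is $F(0)$. We claim that for $t\ge1$,

$$\langle F\rangle_t=\sum_\Psi C(\Psi)\int_{\mathfrak z_\Psi}F+O\big(t^{-\delta}\|F\|\big), \tag{6}$$

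where $C(\emptyset)=1$ and $C(\Psi)$ depends only on the semisimple algebra with roots $\Psi$ and on its inner product.

The proof is by induction on the rank. It uses two devices, both of which will be needed again.

The first is Gaussian elimination. Suppose that the variables split into light and heavy ones, with exponent $t(S_{\rm light}+S')$. Suppose that $S'$ vanishes to second order in the heavy variables, bosonic and fermionic alike. Suppose also that, on the support of $F$, its bosonic part is at least a positive constant times the square of the heavy bosons. Rescale all heavy variables by $t^{-1/2}$. In each application the resulting powers of $t$ cancel. The function $Fe^{-tS'}$ is then smooth in $t^{-1/2}$ down to zero, with Gaussian bounds on every derivative. Integrating out the heavy variables therefore leaves a test function of the light ones,

$$F'={\cal A}\,F\big|_{{\rm heavy}=0}+O\big(t^{-1/2}\|F\|\big). \tag{7}$$

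Here $\cal A$ is the Gaussian integral of the quadratic part of $S'$, including any Jacobian. The second-order vanishing is automatic when a torus of symmetries fixes the light variables and has no invariant vector among the heavy ones.

The second device is scaling. Give $X$ weight $1$ and $\psi,\eta$ weight $3/2$, and let $F^\lambda$ be $F$ with each argument multiplied by $\lambda^{\rm weight}$. Then

$$\langle F\rangle_t=\langle F^\lambda\rangle_{t\lambda^4},\qquad \int_{\mathfrak z}F=\int_{\mathfrak z}F^\lambda. \tag{8}$$

Fix a smooth radial $h_0(X)$, equal to $1$ for $|X|\le1$ and to $0$ for $|X|\ge2$. With $h_1(X)=h_0(X)-h_0(2X)$, we can split any function into an inner piece and shells:

$$1=h_0(X/\lambda_0)+\sum_{\lambda=2\lambda_0,\,4\lambda_0,\dots}h_1(X/\lambda). \tag{9}$$

Consider first an $F$ supported in a fixed shell. Away from commuting triples the integral is exponentially small. By a partition of unity, we may thus assume that $F$ lives near the orbit of some nonzero $x\in\mathfrak t^3$. The centralizer $L$ of $x$ is connected, and its semisimple part has lower rank. Near the orbit we use the slice

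$$X={\rm Ad}_g(X'+v),\qquad X'\in\mathfrak l^3,\quad v\in(\mathfrak l^\perp)^3,\quad \sum_i[x_i,v_i]=0.$$

The heavy variables are $v$ and the fermions in $\mathfrak l^\perp$. The central torus of $L$ has no invariant vector among them. The light action is (2) for the semisimple part of $L$.

We need $\cal A$ only when all light variables lie in $\mathfrak t$. It is then a product over the positive roots $\alpha$ outside $L$. Let ${\bf a}=\alpha(X')\in\mathbb R^3$, and let $\bf n$ be the unit vector along $\alpha(x)$. The slice condition reads $v\perp{\bf n}$, and the quadratic potential $\frac12|{\bf a}\times v|^2$ is positive there. With the light fermions set to zero, the Jacobian, the bosons, the fermions and the normalization give

$$({\bf n}\cdot{\bf a})^2\cdot\frac{(2\pi)^2}{{\bf a}^2\,({\bf n}\cdot{\bf a})^2}\cdot{\bf a}^2\cdot\frac1{(2\pi)^2}=1. \tag{10}$$

In fact this factor does not depend on the light fermions at all. The action is invariant under

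$$X\to-X,\qquad \psi\to-i\psi,\qquad \eta\to-i\eta. \tag{11}$$

Compose this with the Chevalley involution, which is $-1$ on $\mathfrak t$ and a reflection on each root plane. The composite fixes $X'$, and it preserves the slice and the measure of each root. It multiplies $\alpha(\psi)$ and $\alpha(\eta)$ by $i$. A term $\alpha(\psi)\alpha(\eta)$ is therefore forbidden, and ${\cal A}=1$.

Now integrate (7) over the variables in the center of $\mathfrak l$, and apply the induction hypothesis. We have ${\rm vol}(G/T)={\rm vol}(G/L)\,{\rm vol}(L/T)$, and the remaining factor $|W|/|W_L|$ counts the Weyl images of $x$. This proves (6) for $F$ supported in a shell.

Next suppose only that $F(0)=0$, so that $\|h_0F^\lambda\|$ and $\|h_1F^\lambda\|$ are $O(\lambda\|F\|)$. Use (9) with $\lambda_0=t^{-1/4}$. After rescaling, the inner piece is an integral at unit coupling. The total error in (6) is at most a constant times

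$$\Big(\lambda_0+\sum_{\lambda_0<\lambda\lesssim1}\lambda\,(t\lambda^4)^{-\delta}\Big)\|F\|\lesssim t^{-\delta}\|F\|.$$

It remains to treat $F=h_0$. A purely bosonic function has $\int_{\mathfrak z}F=0$ whenever $\mathfrak z\neq0$. Hence, for $1\le\lambda\le2$,

$$\langle h_0\rangle_{t\lambda^4}-\langle h_0\rangle_t=\langle h_0(X/\lambda)-h_0(X)\rangle_t=O(t^{-\delta}).$$

So $\langle h_0\rangle_t$ converges at the rate $t^{-\delta}$, and its limit defines $C(\Phi)$. This completes the proof of (6).

A Schwartz cutoff may be averaged over $G$, and its shells with $\lambda>1$ contribute $\sum_\lambda(t\lambda^4)^{-\delta}=O(t^{-\delta})$. Setting $t=R^4$, we conclude that (4) exists, is independent of $h$, and equals

$$Z(G)=\frac{C(\Phi)}{|W|\,{\rm vol}\,T}. \tag{12}$$

To find $C(\Phi)$ we bring in the flag manifold $Y=G/T$. We realize it as the adjoint orbit of a regular $\xi\in\mathfrak t$, and write $Xy$ for the vector field of $X$ at $y\in Y$. We use the invariant metric for which $X\mapsto X\xi$ is an isometry on $\mathfrak t^\perp$.

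There are two more fermions $\theta,\chi\in T_yY$, with $Qy=\theta$ and $Q\theta=\phi y$. Let $\cal D$ be the extension of $Q$ to tangent vectors by the Levi-Civita connection. The equivariant curvature ${\cal R}={\cal D}^2$ is the sum of $\nabla(\phi y)$ and a Riemann term quadratic in $\theta$. With $s=Ay$, put

$$S_Y=\tfrac12\big(|X_1y|^2+|X_2y|^2\big)-\tfrac12\langle\theta,{\cal D}(\bar\phi y)\rangle+\tfrac12|s|^2+\langle\chi,{\cal D}s\rangle+\tfrac12\langle\chi,{\cal R}\chi\rangle, \tag{13}$$

$$\Omega_\rho=\int[dy]\,e^{-\rho S_Y},\qquad [dy]=(2\pi\rho)^{-\dim Y/2}\,dy\prod_a d\chi^a d\theta^a. \tag{14}$$

The terms of (13) that do not involve $s$ or $\chi$ are $Q$ applied to $\frac12\langle\theta,\bar\phi y\rangle$. The others give the Mathai-Quillen form [15] of the section $\sqrt\rho\,s$. They are annihilated by ${\cal D}-s\cdot\partial/\partial\chi$, so $Q\Omega_\rho=0$.

The same argument works if $Q$ also acts on the coupling, by $Q\rho=\nu\rho$ with $\nu$ a fermionic parameter. This replaces $S_Y$ by

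$$S_Y+\tfrac12\nu\big(\langle\theta,\bar\phi y\rangle-\langle\chi,s\rangle\big),$$

and $\Omega_\rho$ by some $\Omega_\rho+\nu\Theta_\rho$. Closedness now says that

$$\rho\,\partial_\rho\Omega_\rho=Q\Theta_\rho. \tag{15}$$

Let test functions depend on $y,\theta,\chi$ as well. Insert the $Y$ integral, with its $\nu$ term, into (5), and call the result $\langle F\rangle^0+\nu\langle F\rangle^1$. To define $|F|_{\rm top}$, restrict $X,\psi,\eta$ to $\mathfrak t$, restrict $y$ to the fixed points of $T$, and set $\theta=\chi=0$. Then $|F|_{\rm top}$ is the supremum of the absolute value of the coefficient of $\prod_{a=1}^r\psi^a\eta^a$. Our second claim is that for $1\le\rho\le t$,

$$|\langle F\rangle^0|\lesssim|F|_{\rm top}+\rho^{-\delta}\|F\|,\qquad |\langle F\rangle^1|\lesssim\rho^{-\delta}\|F\|. \tag{16}$$

We again argue by induction on the rank, the case of rank zero being trivial. The symmetry (11) extends to the present action if $\theta,\chi,\nu$ are all multiplied by $i$. Combined with the Chevalley involution, it multiplies each of $\alpha(\psi),\alpha(\eta),\nu$ by $i$. Three anticommuting variables admit no nonconstant invariant of this transformation. So on the locus that defines $|F|_{\rm top}$, *the Gaussian factor of each root is purely bosonic and independent of $\nu$.*

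This settles the case $\rho=t$ at once. Use gauge invariance to set $y=\xi$. The potential in (13) is then half the square of the part of $X$ orthogonal to $\mathfrak t$. All variables outside $\mathfrak t$ are heavy, and (7) gives (16).

For general $\rho\le t$, first take $F$ supported near the orbit of a nonzero $x\in\mathfrak t^3$. Consider the region where $\sum_i|X_iy|^2$ is bounded below. There the $Y$ integral produces a test function of norm $O(e^{-c\rho}\|F\|)$, whose contribution is negligible by (6).

In the remaining region, $y$ is near the fixed set of $x$. This set is a finite union of totally geodesic copies of $L/T$, on each of which (13) restricts to the same action for $L$. The normal coordinates $q$ and the normal parts of $\theta,\chi$ are now heavy as well. The heavy bosonic part of $S+S_Y$ has positive definite Hessian in $(v,q)$ at $X'=x$. Since $tS+\rho S_Y=(t-\rho)S+\rho(S+S_Y)$, the heavy bosonic exponent is at least $c\,(t|v|^2+\rho|q|^2)$ nearby.

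Rescale the heavy gauge variables by $t^{-1/2}$ and the heavy sigma model variables by $\rho^{-1/2}$. The integrand is smooth in $\rho^{-1/2}$ and $\sqrt{\rho/t}$, so (7) holds with error $O(\rho^{-1/2}\|F\|)$. After integrating over the center of $\mathfrak l$ we obtain $F'_0+\nu F'_1$. By the statement in italics,

$$|F_0'|_{\rm top}\lesssim|F|_{\rm top}+\rho^{-1/2}\|F\|,\qquad |F'_1|_{\rm top}\lesssim\rho^{-1/2}\|F\|.$$

The induction hypothesis now gives (16) for every $F$ supported in a shell.

To reach the origin, give $y$ weight $0$ and $\theta,\chi,\nu$ weight $1/2$. Then $S_Y$ has weight $2$, and

$$\langle F\rangle^0_{t,\rho}=\langle F^\lambda\rangle^0_{t\lambda^4,\rho\lambda^2},\qquad \langle F\rangle^1_{t,\rho}=\lambda^{-1/2}\langle F^\lambda\rangle^1_{t\lambda^4,\rho\lambda^2}. \tag{17}$$

The first quantity sees only the Grassmann-even part of $F$, and the second only the odd part. By gauge invariance, the term of weight $0$ in $F$ is a constant. There is no term of weight $1/2$, because $T$ has no invariant vector in $T_\xi Y$. So if the constant vanishes, the even part of $F^\lambda$ is $O(\lambda)$ and the odd part is $O(\lambda^{3/2})$. The top coefficient scales with $\lambda^{3r}$.

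Apply (9) with $\lambda_0=\max(\rho^{-1/2},\sqrt{\rho/t})$. The rescaled couplings of every piece still obey $1\le\rho\le t$. Those of the inner piece have either $\rho=t$, which was settled above, or $\rho=1$, which is bounded by (6). Each piece is thus at most a constant times

$$\lambda^{3r}|F|_{\rm top}+\lambda\,(\rho\lambda^2)^{-\delta}\|F\|,$$

with the first term absent for $\langle F\rangle^1$. Summing over $\lambda$ proves (16) when the constant term vanishes.

Only $F=h_0$ is left. By (15) and an integration by parts,

$$\rho\,\partial_\rho\langle h_0\rangle^0=\pm\langle Qh_0\rangle^1=O(\rho^{-\delta}).$$

At $\rho=t$ we already know that $\langle h_0\rangle^0=O(t^{-\delta})$. Integrating down from there gives $\langle h_0\rangle^0=O(\rho^{-\delta})$, which completes the proof of (16).

Since $\langle h_0\rangle^0=\langle h_0\Omega_\rho\rangle_t$, we may let $t\to\infty$ at fixed $\rho$ and use (6). The outcome is

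$$\sum_\Psi C(\Psi)\int_{\mathfrak z_\Psi}h_0\,\Omega_\rho=O(\rho^{-\delta}). \tag{18}$$

The integrals in (18) involve only commuting backgrounds, so we can deform them by a Morse function. Fix $\mathfrak z=\mathfrak z_\Psi$ and a regular dominant $m\in\mathfrak t$, and replace the section in (13) by

$$s=Ay+\mu\,\nabla\langle m,y\rangle.$$

Call the resulting function $\Omega_{\rho,\mu}$. This time we keep $\rho$ inert and set $Q\mu=\kappa$, so that ${\cal D}s$ contains a term in $\kappa$. Let

$$(F)^0+\kappa\,(F)^1=\int_{\mathfrak z}\int[dy]\;F\,e^{-\rho S_Y}.$$

The invariant test function $F$ may now depend on two more adjoint variables, one bosonic and one fermionic, which are evaluated at $\mu m$ and $\kappa m$. Our third claim is that for $\rho\ge1$ and $0<\mu\le1$,

$$|(F)^0|+|(F)^1|\lesssim\mu^{-\delta}\|F\|. \tag{19}$$

The induction is as before. The potential is $\frac12\sum_i|X_iy|^2+\frac12\mu^2|\nabla\langle m,y\rangle|^2$. If $\mu$ is bounded below, Gaussian elimination at the critical points $y=w\xi$ gives a uniform bound. If $\rho=1$, the bound is obvious.

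Now let $\mu$ be small, with $X$ near a nonzero $x\in\mathfrak z^3$. We eliminate the directions normal to the fixed set of $x$. This can be done for arbitrary nearby backgrounds in $\mathfrak l$, so the result is an $L$-invariant test function. The central components of $\mu m$ and $\kappa m$ enter it merely as parameters. The induction hypothesis then gives (19) on shells.

Finally, give $\mu$ weight $1$ and $\kappa$ weight $3/2$. Rescaling sends $(\rho,\mu)$ to $(\rho\lambda^2,\mu/\lambda)$ and multiplies $(F)^1$ by $\lambda^{-3/2}$. This factor is compensated because the odd part of $F^\lambda$ is again $O(\lambda^{3/2})$. With $\lambda_0=\max(\mu,\rho^{-1/2})$ in (9), the inner piece has $\mu=1$ or $\rho=1$. The total is $\lesssim\sum_\lambda(\lambda/\mu)^\delta\|F\|\lesssim\mu^{-\delta}\|F\|$, as claimed.

As in (15), the $\mu$-derivative of $\int_{\mathfrak z}h_0\Omega_{\rho,\mu}$ is $\pm(Qh_0)^1$. Hence, uniformly in $\rho$,

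$$\int_{\mathfrak z}h_0\,\Omega_{\rho}=\int_{\mathfrak z}h_0\,\Omega_{\rho,\mu}+O(\mu^{1-\delta}). \tag{20}$$

We may therefore take $\rho\to\infty$ first and $\mu\to0$ afterwards.

At the critical point $w\xi$, the Hessian of $\mu\langle m,y\rangle$ on the plane of $\alpha$ is the number $M=-\mu\,\alpha(m)\,\alpha(w\xi)$. Let $\phi,A,\psi,\eta$ stand for their values under $\alpha$, and put $\Delta=|\alpha(X)|^2+M^2$. The quadratic action on this plane is

$$\tfrac12\Delta|q|^2+\phi\,\chi_1\chi_2-\bar\phi\,\theta_1\theta_2+\langle\chi,(AJ+M)\theta\rangle+\langle\chi,\psi Jq\rangle-\langle\theta,\eta Jq\rangle.$$

The fermions $\theta,\chi$ integrate to $\Delta-M|q|^2\psi\eta$. The $q$ integral then gives

$$\lim_{\rho\to\infty}\Omega_{\rho,\mu}=\sum_{w\in W}\prod_{\alpha>0}\left(1-\frac{2M\,\alpha(\psi)\,\alpha(\eta)}{\big(|\alpha(X)|^2+M^2\big)^2}\right). \tag{21}$$

The fermion integral over $\mathfrak z$ selects the sets $B$ of $d$ positive roots whose restrictions form a basis of $\mathfrak z^*$. Each comes with a factor $(\det B)^2$, the determinant being taken in an orthonormal basis of $\mathfrak z$. Changing the bosonic variables to $\beta(X)$, $\beta\in B$, gives a factor $|\det B|^{-3}$. As $\mu\to0$, the integrand concentrates where $h_0=1$, and each root of $B$ contributes

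$$-\int\frac{d^3a}{2\pi}\,\frac{2M}{(a^2+M^2)^2}=-\pi\,{\rm sgn}\,M=\pi\,{\rm sgn}\,\beta(w\xi).$$

Define

$$\sigma(B)=\frac1{|W|}\sum_{w\in W}\prod_{\beta\in B}{\rm sgn}\,\beta(w\xi). \tag{22}$$

Equivalently, $\sigma(B)$ is the average of $\prod_{\beta\in B}{\rm sgn}\,\beta$ over the unit sphere of $\mathfrak t$. Combining (18), (20) and (21), we find for every root system of positive rank

$$\sum_\Psi C(\Psi)\,\pi^{d}\sum_B\frac{\sigma(B)}{|\det B|}=0. \tag{23}$$

Let $\zeta(\Phi)=|W|\,Z(G_{\rm ad})$, with $\zeta(\emptyset)=1$. The torus of the adjoint group has volume $(2\pi)^r$ divided by the covolume of the root lattice $\mathbb Z\Phi$. By (12), the identity (23) becomes

$$\boxed{\;\zeta(\Phi)=-\sum_{\Psi\ne\Phi}\frac{\zeta(\Psi)}{2^{d}}\sum_B\frac{\sigma(B)}{[\,\mathbb Z\Phi:\mathbb Z\Psi+\mathbb ZB\,]}\;} \tag{24}$$

Here $\Psi$ runs over proper Levi subsystems, and $B$ over the sets of $d=r-{\rm rank}\,\Psi$ positive roots which together with $\Psi$ span $\mathfrak t^*$. This determines the integral for every compact semisimple group, since $Z(G)$ is $Z(G_{\rm ad})$ divided by the order of the center. In particular, $Z(G)$ is always rational. In odd rank it vanishes, because the Pfaffian has odd degree.

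In rank two only $\Psi=\emptyset$ contributes, and two roots at an angle $\vartheta$ have $\sigma=1-2\vartheta/\pi$. The sum over $B$ is $1/3$, $1$ and $28/9$ for $A_2$, $B_2$ and $G_2$, respectively. Thus

$$Z\big(SU(3)/Z_3\big)=-\frac1{72},\qquad Z\big(SO(5)\big)=-\frac1{32},\qquad Z(G_2)=-\frac7{108}. \tag{25}$$

The recursion can be solved once the lattice indices are removed. For $u\in T$, let $G_u$ be the connected centralizer, with roots $\Phi_u$ and Weyl group $W_u$. Summing over the finitely many $u$ for which $\Phi_u$ has rank $r$, define

$$K(\Phi)=\sum_u|W_u|\,Z(G_u)=\sum_u\frac{C(\Phi_u)}{{\rm vol}\,T}. \tag{26}$$

This does not change if $G$ is replaced by a finite cover. The quantity $K/|W|$ is the $D=3$ analogue of the sum over holonomy saddles in [9].

Write (23) for each $\Phi_u$, and add these equations. The spherical average $\sigma(B)$ is the same for $\Phi_u$ as for $\Phi$. Fix a Levi subsystem $\Psi$ of $\Phi$, a set $B$, and the image of $u$ in $T'=T/\exp\mathfrak z_\Psi$. The number of $u$ with this image and with $B\subset\Phi_u$ is $|\det B|\,{\rm vol}\,T/\big((2\pi)^d\,{\rm vol}\,T'\big)$. The determinants cancel, leaving

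$$\sum_\Psi K(\Psi)\,2^{-d}\sum_B\sigma(B)=0,\qquad K(\emptyset)=1. \tag{27}$$

Let $d_1,\dots,d_r$ be the degrees of $W$. The factorization of the Poincaré polynomial [16] states that the spherical average of $\prod_{\alpha>0}e^{\epsilon\,{\rm sgn}\,\alpha/2}$ is

$$P_\Phi(\epsilon)=\prod_{i=1}^r\frac{\sinh(d_i\epsilon/2)}{d_i\sinh(\epsilon/2)}.$$

Define $k_\Phi(\epsilon)$ recursively, for all root systems, by $1/P_\Phi=\sum_\Psi k_\Psi$. Multiplying the two expressions gives

$$1=\sum_\Psi\sum_{B\subset\Phi_+}k_\Psi\cdot{\rm average}\prod_{\beta\in B}\big(e^{\epsilon\,{\rm sgn}\,\beta/2}-1\big),$$

where $B$ is now arbitrary. The same identity holds in each Levi subsystem. By induction on the rank, the terms in which $\Psi\cup B$ spans $\mathfrak t^*$ add up to zero. Each root of $B$ costs one power of $\epsilon$. A second induction then shows that $k_\Phi=O(\epsilon^r)$, with leading coefficients that obey (27). Therefore

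$$K(\Phi)=\lim_{\epsilon\to0}\epsilon^{-r}\,k_\Phi(\epsilon). \tag{28}$$

For $SU(N)/Z_N$ only $u=1$ occurs in (26), so $K=N!\,Z$. Levi subsystems correspond to partitions of a set of $N$ elements. With $[j]=\sinh(j\epsilon/2)/\sinh(\epsilon/2)$, the definition of $k$ gives, as formal series in $x$,

$$e_\epsilon(x)\equiv\sum_{N\ge0}\frac{(x/\epsilon)^N}{[1]\cdots[N]}=\exp\sum_{N\ge1}\frac{k_{A_{N-1}}\,(x/\epsilon)^N}{N!}=\exp\Big(\frac{U(x)}\epsilon+U_1(x)+O(\epsilon)\Big).$$

By (28), $g(x)\equiv xU'(x)=\sum_N N\,Z(SU(N)/Z_N)\,x^N$. On the other hand, one checks term by term that

$$e_\epsilon(xe^{\epsilon/2})-e_\epsilon(xe^{-\epsilon/2})=\frac{2\sinh(\epsilon/2)}{\epsilon}\,x\,e_\epsilon(x).$$

Divide by $e_\epsilon(x)$. The first two orders in $\epsilon$ give $2\sinh(g/2)=x$ and $U_1'=-\frac14g'\tanh(g/2)$. Hence

$$g(x)=2\,{\rm arcsinh}(x/2),\qquad e^{U_1}=(1+x^2/4)^{-1/4}. \tag{29}$$

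Reading off the coefficients of $g$, we arrive at

$$\boxed{\;Z\big(SU(N)/Z_N\big)=\frac1{N^2}\binom{N/2-1}{N-1}=\begin{cases}0,&N\ \text{even},\\[1mm] \dfrac{(-1)^k}{16^k\,N^2}\dbinom{2k}{k},&N=2k+1.\end{cases}\;} \tag{30}$$

For $N=3,5,7$ the values are $-1/72$, $3/3200$ and $-5/50176$. The conjecture of [5] thus fails for every odd $N\ge3$. The cutoff limit is nonzero, and the integral cannot converge absolutely to any other value.

The other classical groups follow in the same way. A Levi subsystem of $B_N$, $C_N$ or $D_N$ consists of one block of the same type and several blocks of type $A$. A block of type $A$ on $j$ coordinates has $2^{j-1}$ choices of signs. The degrees of $B_N$ and $C_N$ are $2,4,\dots,2N$, so

$$b_\epsilon(x)\equiv\sum_N\frac{(x/\epsilon)^N}{2^NN!\,P_{B_N}}=e_{2\epsilon}\Big(\frac{x}{\cosh(\epsilon/2)}\Big)=e_\epsilon(x)^{1/2}\sum_N\frac{k_{B_N}\,(x/\epsilon)^N}{2^NN!}.$$

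It follows that $\sum_NK(B_N)\,x^N/(2^NN!)=e^{U_1/2}$, and likewise for $C_N$. For $D_N$ we have $1/P_{D_N}=\cosh(N\epsilon/2)/P_{B_N}$. This replaces $b_\epsilon(x)$ by the mean of $b_\epsilon(xe^{\pm\epsilon/2})$, and multiplies the result by $\cosh(g/4)$.

Take $Sp(N)$ to have rank $N$, and put

$${\cal Z}_{Sp}=1+\sum_{N\ge1}Z(Sp(N))\,x^N,\qquad {\cal Z}_{\rm odd}=1+\sum_{N\ge1}Z(SO(2N+1))\,x^N,$$

$${\cal Z}_{\rm even}=1+\tfrac12\sum_{N\ge2}Z(SO(2N))\,x^N.$$

The elements $u$ in (26) have eigenvalues $\pm1$, and $Z$ is multiplicative on direct products. The three series for $C_N$, $B_N$ and $D_N$ are therefore ${\cal Z}_{Sp}^2$, ${\cal Z}_{\rm odd}{\cal Z}_{\rm even}$ and ${\cal Z}_{\rm even}^2$. Solving for them, we obtain

$${\cal Z}_{Sp}=\Big(1+\frac{x^2}4\Big)^{-1/16},\qquad {\cal Z}_{\rm odd}=\frac{{\cal Z}_{Sp}}{\sqrt{\cosh(g/4)}},\qquad {\cal Z}_{\rm even}={\cal Z}_{Sp}\sqrt{\cosh(g/4)}. \tag{31}$$

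As a check, these give $Z(Sp(2))=-1/64$ and $Z(SO(5))=-1/32$. The two values agree with (25) and with the fact that $Sp(2)$ is a double cover of $SO(5)$. They also give $Z(SO(4))=0$, as they must.

Two remarks concern the interpretation. First, Witten's index for the three-dimensional $\mathcal N=1$ $SU(N)$ theory at Chern-Simons level $k$ is $\binom{k+N/2-1}{N-1}$ [13]. Equation (30) is this polynomial at $k=0$, divided by $N^2$. For odd $N$ the level must be a half-integer, so $k=0$ is not itself an allowed theory. We made no use of this coincidence.

Second, what has been proved is a statement about the matrix integral (4). Its identification with the short-time limit of the quantum mechanical trace is the standard reduction of [1,3,9], which we have not re-examined. Granting it, the two-supercharge theory must have a fractional defect term for every odd $N\ge3$. For $SU(3)$ the defect must equal $1/72$ modulo integers.

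In summary, we have shown that the $D=3$ supersymmetric Yang-Mills integral has a cutoff-independent rational value for every compact semisimple group. The value is given by (24) in general, and by (30) and (31) for the classical groups. The zero found for $SU(2)$ in [1] persists for all groups of odd rank, but not for $SU(N)$ with odd $N$.
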